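\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\head}[1]{\medskip\noindent\underline{#1}\quad}
\begin{document}

\begin{center}
{\bf\LARGE Exponentially many exact levels of a\\[1ex]
non-integrable reaction-diffusion chain}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the seven-parameter quantum chain whose empty-interval equations
close. Peschel, Rittenberg and Schultze found $L(L-1)+1$ of its levels on a ring
of $L$ sites and left its integrability undecided. For the open chain with even
$L$ we obtain $2^{L/2}$ levels, counted with multiplicity, for all values of the
parameters. On six-parameter subfamilies we obtain all $2^L$ levels, for any $L$.
For the ring we prove that one of three cases always occurs: the chain consists
of free fermions, its whole spectrum is given by zeroes of Lommel polynomials,
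or it has no local conservation law of any range besides the energy and possibly
the number of domain walls. In the last case the same holds for the
block-diagonal part of the Hamiltonian, which fixes the spectrum. As an
application we find the gap of the full Hamiltonian of an asymmetric kinetic
Ising model.
\end{abstract}

\section{Introduction}

A master equation with nearest-neighbour rates defines a quantum chain whose
energy levels are the relaxation rates of the process \cite{ADHR}. Exact levels
can therefore be found from observables with closed equations of motion. For
coagulating particles such observables are the probabilities of empty
intervals, or holes \cite{BBD}. Peschel, Rittenberg and Schultze \cite{PRS}
determined the rates for which the hole equations close. They obtained a
Hamiltonian with seven parameters and, from the one-hole equations on a ring,
$L(L-1)+1$ of its $2^L$ levels. They asked whether the sectors with more holes
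can be solved, and whether the Hamiltonian is integrable or only partially so.

Hinrichsen, Krebs and Peschel \cite{HKP} solved all sectors in the case which
reduces to free fermions. In the other cases Reshetikhin's criterion fails
\cite{PRS,HKP}, but this criterion is not necessary for integrability and the
question was left open. The hole method has since been developed in many
directions \cite{HRS,MB,AK,DFD,GTZ}. In the work known to us, the solutions of
many-hole equations all belong to free-fermion models.

Two developments in other fields are relevant here. The first concerns exact
states in chaotic chains. A symmetry which reverses the sign of a Hamiltonian
can force exponentially many zero modes \cite{TMASP,SI}, and we borrow this
counting argument. Moreover, the diagonal blocks of our Hamiltonian contain as
a special case the chain of Iadecola and Schecter \cite{IS}, which also
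describes fermions confined by a $Z_2$ gauge field \cite{BVGM}. Ref.~\cite{IS}
gives about $L$ exact states of that chain and infers its non-integrability
from level statistics.

The second development began with Shiraishi's proof that the $XYZ$ chain in a
field has no higher local conservation laws \cite{Sh}. Hermitian spin-1/2 chains
with symmetric nearest-neighbour couplings have now been classified
\cite{SCS}. In an analytic family, one non-integrable member makes almost all
members non-integrable \cite{DHM}, although this does not locate the
exceptions. The closest result to ours is Hokkyo's test \cite{Ho}, which allows
non-hermitian Hamiltonians and could be applied to the present one at generic
rates. Its non-degeneracy assumptions fail for a two-site coupling of $XY$
type, which is what left-right symmetric rates give. There is also a difficulty
special to our problem. The Hamiltonian is block-triangular, so its spectrum
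could be that of an integrable chain even if it had no conservation laws
itself. One has to examine the diagonal blocks as well.

The paper is arranged as follows. In Sec.~2 we write the Hamiltonian in the
basis of holes, and in Sec.~3 we describe its blocks in terms of two types of
domain walls. These two sections reformulate the equations of
Refs.~\cite{PRS,HKP}.

In Sec.~4 we treat the open chain. For even $L$ and arbitrary parameters we
find $2^{L/2}$ levels in closed form. If one of four hopping amplitudes
vanishes, for instance if the diffusion is totally asymmetric, we find the
whole spectrum. In Sec.~5 we give the corresponding results for the ring, where
further conditions on the rates are needed.

In Sec.~6 we answer the question of integrability. Outside the two cases in
which the ring is completely solved, we determine all local conservation laws
of the Hamiltonian and of its block-diagonal part. The proofs of
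Refs.~\cite{Sh,SCS,Ho} start from the longest operator strings in a conserved
quantity. We use instead an induction on the number of walls.

In Sec.~7 we bound the many-hole levels from below. This shows that the
dynamical exponent computed in Ref.~\cite{PRS} within one sector is that of the
full kinetic Ising model.

\section{The master equation in the basis of holes}

Each of the $L$ sites is empty ($\emptyset$) or carries a molecule $A$. On a
pair of neighbouring sites the following processes take place:
\[
\begin{array}{lll}
\mbox{diffusion and coagulation:} & A\emptyset\to\emptyset A,\quad AA\to\emptyset A & (\mbox{rate } a_R)\\
\mbox{decoagulation:} & A\emptyset\to AA & (d_R)\\
\mbox{birth:} & \emptyset\emptyset\to\emptyset A & (b_R)\\
\mbox{pair creation:} & \emptyset\emptyset\to AA & (c)
\end{array}
\]
The mirror images have the rates $a_L$, $d_L$, $b_L$. The master equation is
$\partial_t\ket P=-H\ket P$ with $H=\sum_kH_k$. The sum runs over the $L-1$
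bonds of the open chain or the $L\ge3$ bonds of the ring. In the basis
$\emptyset\emptyset,\emptyset A,A\emptyset,AA$ one has \cite{PRS}
\begin{equation}
H_k=\begin{pmatrix}
c+b_L+b_R&0&0&0\\
-b_R&a_L+d_L&-a_R&-a_R\\
-b_L&-a_L&a_R+d_R&-a_L\\
-c&-d_L&-d_R&a_L+a_R
\end{pmatrix}.
\label{Hk}
\end{equation}
Except in Sec.~7, the seven parameters may be arbitrary complex numbers. Levels
are always counted as roots of the characteristic polynomial. We use the
abbreviations
\begin{gather}
\alpha_{R,L}=a_{R,L}+d_{R,L}-b_{R,L}-c,\qquad
\gamma_{R,L}=a_R+a_L+d_{R,L},\nonumber\\
\delta=b_R+b_L+c,\quad a=a_R+a_L,\quad \alpha=\alpha_R+\alpha_L,\quad
\gamma=\gamma_R+\gamma_L .
\end{gather}

Take the row vectors $\chi_0=(1,1)$ and $\chi_1=(1,0)$. Their tensor products
$\chi_n$, labelled by words $n=n_1\ldots n_L$ of zeroes and ones, form a basis.
The number $\chi_n\ket P$ is the probability that all sites with $n_k=1$ are
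empty, so a maximal run of ones is a hole. Let $\tilde H$ be the map
$\chi_n\mapsto\chi_nH$, and write $\ket n$ for $\chi_n$. Adding rows of
(\ref{Hk}) gives
\begin{align}
\tilde H_k\ket{00}&=0, &
\tilde H_k\ket{01}&=\gamma_R\ket{01}-a_L\ket{00}-\alpha_R\ket{11},\nonumber\\
\tilde H_k\ket{11}&=\delta\ket{11}, &
\tilde H_k\ket{10}&=\gamma_L\ket{10}-a_R\ket{00}-\alpha_L\ket{11}.
\label{rules}
\end{align}
This is a form of the familiar duality between coagulation and voter models
\cite{SL}. Since $\tilde H$ arises from $H$ by a change of basis on each site
and a transposition, the two have the same spectrum, and their local
conservation laws correspond. The same is true of the spin-string
Hamiltonians of Ref.~\cite{PRS}.

\section{Decoupling into blocks with a fixed number of walls}

We call a bond $01$ a wall of type 1 and a bond $10$ a wall of type 2. The two
types alternate along the chain. According to (\ref{rules}), a wall of type $i$
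hops to the left with an amplitude $l_i$ and to the right with an amplitude
$r_i$, where
\begin{equation}
l_1=\alpha_R,\qquad r_1=a_L,\qquad l_2=a_R,\qquad r_2=\alpha_L .
\end{equation}
If a wall hops onto another one, both disappear. A wall also disappears if it
leaves the open chain. No walls are created. Thus
\begin{equation}
\tilde H=H_0-V,
\end{equation}
where $H_0$ conserves the number $W$ of walls and $V$ lowers it. Consequently
$H$ and $H_0$ have the same characteristic polynomial.

Let $W_i$ be the number of walls of type $i$, $m$ the number of holes and
$N=\sum_kn_k$. Let $T$ be the sum of all hops which conserve $W$, each with its
amplitude. Then
\begin{align}
H_0&=\gamma_RW_1+\gamma_LW_2+\delta(N-m)-T &&\mbox{(open chain)},\label{open}\\
H_0&=\tfrac12(\gamma-\delta)W+\delta N-T &&\mbox{(ring)}.\label{ring}
\end{align}
On the open chain $H_0$ also conserves $n_1$ and $n_L$, and hence $W_1$, $W_2$
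and $m$. On the ring $V$ consists of the moves $010\to000$ with amplitude $a$
and $101\to111$ with amplitude $\alpha$.

Two similarity transformations of $H_0$ will be needed. Conjugation with $u^N$
gives
\begin{equation}
(l_1,r_1,l_2,r_2)\ \to\ (ul_1,\;r_1/u,\;l_2/u,\;ur_2).
\label{g1}
\end{equation}
On the open chain we can also conjugate with $u_1^{X_1}u_2^{X_2}$, where $X_i$
is the sum of the positions of the walls of type $i$. This gives
\begin{equation}
(l_i,r_i)\ \to\ (l_i/u_i,\;u_ir_i),\qquad i=1,2 .
\label{g2}
\end{equation}

The known free-fermion case \cite{PRS,HKP} is
\begin{equation}
\delta=0,\qquad l_1r_1=l_2r_2 .
\label{free}
\end{equation}
If $l_1l_2$ or $r_1r_2$ is non-zero, (\ref{g1}) then makes the two types of
walls identical, and $\tilde H$ becomes bilinear in Jordan-Wigner fermions
$\psi_k$. On the ring it commutes with all the currents
$\sum_k(\psi^\dagger_k\psi_{k+j}-\psi^\dagger_{k+j}\psi_k)$. If instead the four
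amplitudes are equal and $\delta\neq0$, then $H_0$ is the chain of
Ref.~\cite{IS}.

\section{The spectrum in the many-hole blocks. Open chain}

\head{Arbitrary rates.}
We use the following observation \cite{SI}. Suppose that $S^2=1$ and $SY=-YS$.
Then $Y$ maps each of the two eigenspaces of $S$ into the other. Their
dimensions differ by $|{\rm tr}\,S|$, and therefore
\begin{equation}
\dim\ker Y\ \ge\ |{\rm tr}\,S| .
\label{index}
\end{equation}
Hermiticity is not required.

Let $L=2M$. Consider the block with $n_1=1$, $n_L=0$ and $m$ holes, so that
$W_2=m$ and $W_1=m-1$. On this block Eq.~(\ref{open}) reads
\begin{equation}
H_0=m\gamma-\gamma_R+(M-m)\delta+Y,\qquad Y=\delta(N-M)-T .
\label{Y}
\end{equation}
Assume first that the four amplitudes are non-zero. By (\ref{g2}) we may then
take $l_1=r_1$ and $l_2=r_2$. The map
\begin{equation}
\Theta:\quad n_k\to1-n_{L+1-k}
\label{theta}
\end{equation}
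leaves the block invariant. It reflects the position of each wall and preserves
its type, so it commutes with $T$. It also changes the sign of $N-M$. Since
each hop changes $N$ by one, the operator
\begin{equation}
S=(-1)^{N-M}\,\Theta
\label{S}
\end{equation}
satisfies $S^2=1$ and anticommutes with both terms of $Y$.

A word fixed by $\Theta$ has $N=M$ and contributes $+1$ to the trace of $S$. It
has a wall on the central bond and is determined by the positions of $m-1$
walls on the $M-1$ bonds of the left half. Hence
${\rm tr}\,S=\binom{M-1}{m-1}$. The dimension of a kernel cannot drop in a
limit, so the bound (\ref{index}) persists when some amplitudes vanish. The
blocks with $n_1=0$, $n_L=1$ are treated in the same way. We have shown:

\medskip
{\it For $L=2M$ and all values of the seven parameters, the open chain has the
levels}
\begin{equation}
\lambda=m\gamma-\gamma_R+(M-m)\delta,\qquad
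\lambda=m\gamma-\gamma_L+(M-m)\delta
\label{central}
\end{equation}
{\it for $m=1,\ldots,M$, each with multiplicity at least $\binom{M-1}{m-1}$ in
its own block. Together these are $2^{L/2}$ levels.}

\head{One amplitude vanishes.}
Now let $L$ be arbitrary and
\begin{equation}
a_L\,\alpha_R=0 .
\label{asym}
\end{equation}
This includes the stochastic models with $a_L=0$ and any values of the other
six rates. The case $a_R\alpha_L=0$ follows by exchanging $R$ and $L$.

One of $l_1,r_1$ is zero. Sending $u_1$ to zero or infinity in (\ref{g2})
removes the other without changing the characteristic polynomial. We may
therefore regard the walls of type 1 as immobile. If there are $s$ of them, they
cut the chain into segments of lengths $L_0,\ldots,L_s$, and $H_0$ is
$s\gamma_R$ plus a sum of operators acting on the separate segments.

A segment of length $h$ consists of $p$ ones followed by $h-p$ zeroes. On the
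states $p=1,\ldots,h-1$ its operator is tridiagonal, with diagonal elements
$\gamma_L+(p-1)\delta$ and off-diagonal elements $-a_R$ and $-\alpha_L$. With
$t^2=a_R\alpha_L$, its characteristic polynomial $P_h(\varepsilon)$ obeys
\begin{equation}
P_{h+1}=[\gamma_L+(h-1)\delta-\varepsilon]\,P_h-t^2P_{h-1},
\qquad P_0=0,\quad P_1=1 .
\end{equation}
The Lommel polynomials \cite{Wa} satisfy
$R_{j+1,\nu}(z)=2(\nu+j)z^{-1}R_{j,\nu}(z)-R_{j-1,\nu}(z)$ with $R_{-1,\nu}=0$
and $R_{0,\nu}=1$. For $t\delta\ne0$ we thus have
\begin{equation}
P_h(\varepsilon)=t^{h-1}R_{h-1,\,(\gamma_L-\varepsilon)/\delta}(2t/\delta).
\end{equation}
Let $Z_h$ be the list of the $h-1$ zeroes of $P_h$. They reduce to
$\gamma_L-2t\cos(\pi p/h)$ for $\delta=0$ and to $\gamma_L+(p-1)\delta$ for
$t=0$.

A segment followed by a cut must end with a zero, and one preceded by a cut
must begin with a one. The only further states are therefore $p=0$ in the first
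segment, with energy $0$, and $p=h$ in the last segment, with energy
$(h-1)\delta$. Both are eigenstates of the segment operator. We obtain:

\medskip
{\it If (\ref{asym}) holds, the complete spectrum of the open chain is}
\begin{equation}
\lambda=s\gamma_R+\varepsilon_0+\varepsilon_1+\ldots+\varepsilon_s .
\label{all}
\end{equation}
{\it Here $L=L_0+\ldots+L_s$ runs over all ordered decompositions into positive
integers, and $\varepsilon_j$ runs over $Z_{L_j}$. In addition
$\varepsilon_0$ takes the value $0$, and $\varepsilon_s$ takes the value
$(L_s-1)\delta$.}

\medskip
As a check, there are $L+1$ levels with $s=0$. For $s\ge1$ their number is the
coefficient of $x^L$ in $x^{2s}/(1-x)^{2s+2}$, which is $\binom{L+1}{2s+1}$.
The sum over $s$ is $2^L$.

\section{The spectrum in the many-hole blocks. Closed ring}

On the ring only the transformation (\ref{g1}) is available, and each of the two
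arguments of Sec.~4 requires one more condition.

Let $L=2M$. On the block with $W=2m$, Eq.~(\ref{ring}) gives
$H_0=\lambda_m+Y$, with $Y$ as in (\ref{Y}) and
\begin{equation}
\lambda_m=m\gamma+(M-m)\delta .
\end{equation}
We can construct an operator $S$ in three cases. As before, it suffices to take
non-zero amplitudes.

\begin{itemize}
\item[a)] \underline{$\delta=0$.} Take $S=(-1)^N$. Its traces follow from
\[
\sum_n(-1)^Nx^W={\rm tr}\begin{pmatrix}1&x\\-x&-1\end{pmatrix}^{L}=2(1-x^2)^M .
\]
The multiplicity of $\lambda_m$ is at least $2\binom Mm$.

\item[b)] \underline{$a_R\alpha_R=a_L\alpha_L$.} The choice $u^2=r_1/l_1$ in
(\ref{g1}) gives $l_i=r_i$ for both types, and we can use (\ref{S}). A fixed
word now has walls on both bonds of the reflection axis, and $n_1$ is
arbitrary. For $m\ge1$ the multiplicity is at least $2\binom{M-1}{m-1}$.

\item[c)] \underline{$a_L\alpha_R=a_R\alpha_L$.} The choice $u^2=l_2/l_1$ gives
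$l_1=l_2$ and $r_1=r_2$. In (\ref{S}) we replace $\Theta$ by the map
$n_k\to1-n_{k+M}$. It exchanges the two types and keeps the directions, so it
commutes with $T$. A fixed word has $N=M$ and is determined by $n_1$ and by $m$
walls on $M$ consecutive bonds, where $m$ must be odd. For odd $m$ the
multiplicity is at least $2\binom Mm$.
\end{itemize}

{\it In each of these cases we obtain at least $2^{L/2}$ levels of the ring.}
All left-right symmetric models are included, as are all models without birth
and pair creation.

The whole spectrum can be found, for any $L$, if there is no direction in which
both types of walls can move:
\begin{equation}
l_1l_2=r_1r_2=0,\qquad\mbox{that is,}\qquad a_R\alpha_R=a_L\alpha_L=0 .
\label{blocked}
\end{equation}
If $l_1=r_1=0$, the walls of type 1 are immobile and the argument of Sec.~4
applies. The two constant words give $\lambda=0$ and $\lambda=L\delta$. Each
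set of $s\ge1$ bonds, which cuts the ring into segments of lengths
$L_1,\ldots,L_s$, gives the levels
\begin{equation}
\lambda=s\gamma_R+\varepsilon_1+\ldots+\varepsilon_s,\qquad
\varepsilon_j\in Z_{L_j}.
\label{allring}
\end{equation}
The case $l_2=r_2=0$ is the mirror image. In the remaining cases, $l_1=r_2=0$
and $l_2=r_1=0$, all hops change $N$ in the same direction. Then $H_0$ is
triangular and (\ref{allring}) holds with $t=0$.

\section{The local conservation laws}

By a local conservation law we mean an operator
\begin{equation}
Q=\sum_{k=1}^L\omega^kQ_k
\label{Q}
\end{equation}
which commutes with the Hamiltonian on all long rings with $\omega^L=1$. Here
$\omega$ is a root of unity, and the $Q_k$ are the translates of one operator
acting on a fixed number $\rho$ of neighbouring sites.

This definition covers the one used in Refs.~\cite{Sh,Ho}, apart from a small
change in the bound on the range. Indeed, take any conserved sum of $\rho$-site
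operators on a single ring with $L>2\rho+4$. Its momentum components are
conserved and have the form (\ref{Q}). If the commutator is expanded in
products of one-site operators, each product spans at most $\rho+2$ sites. The
conditions for its vanishing are therefore the same on all longer rings.

We shall prove the following.

\medskip
{\it Suppose that neither (\ref{free}) nor (\ref{blocked}) holds. Then every
local conservation law of $H_0$ is a linear combination of $1$, $H_0$ and $W$.
Every local conservation law of $H$ is a linear combination of $1$ and $H$,
unless $a=\alpha=0$, in which case $\tilde H=H_0$.}

\medskip
The exception cannot occur for non-negative rates, since $a=0$ would then imply
(\ref{blocked}). After a reflection of the chain, if necessary, we may assume
\begin{equation}
l_1\neq0,\qquad l_2\ne0 .
\end{equation}
In steps a) to f), $Q$ is a local conservation law of $H_0$.

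\head{a) Passage to the infinite chain.}
We add one site at each end of the support of $Q_k$ and call the result its
window. The operator $Q_k$ does not change the end sites of its window. It
splits into parts which change the number of walls by definite even amounts,
which we call their degrees. Since $H_0$ conserves $W$, the corresponding parts
of $Q$ are conserved separately. A transposition followed by a reflection
reverses the degree and exchanges $(l_1,r_1)$ with $(l_2,r_2)$, which preserves
our assumptions. It is thus enough to consider a $Q$ of definite degree $\le0$.

Such a $Q_k$ maps each of the two constant words in its window to a multiple of
itself. Up to an additive constant we can therefore write
\begin{equation}
Q=\epsilon\sum_k\omega^kn_k+Q',\qquad Q'=\sum_k\omega^kQ_k',
\end{equation}
where $Q'_k$ annihilates the constant words. For negative degree $\epsilon=0$.
For $\omega\ne1$ the first sum is a multiple of $\sum_k\omega^k(n_k-n_{k+1})$
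and can be absorbed in $Q'$. Hence $Q=\epsilon N+Q'$, with $\epsilon=0$ unless
$\omega=1$ and the degree is zero.

Now consider the infinite chain and finite linear combinations of
configurations $\ket{x_1,\ldots,x_w}$ with walls at $x_1<\ldots<x_w$. The type
of the first wall is understood. We define $N=X_2-X_1$, with $X_i$ as in
Sec.~3. Under a local change of the word, this $N$ varies as $\sum_kn_k$ does.
Both $Q$ and $H_0$ now act on this space. They have the cluster property: if one
of the distances $x_{j+1}-x_j$ exceeds a fixed bound, they act on the two groups
of walls separately and the results are added. In particular:
\begin{equation}
\parbox{0.82\textwidth}{If $w\ge2$ and $Q$ annihilates all configurations with
fewer than $w$ walls, it annihilates those with $w$ walls and sufficiently
large diameter $x_w-x_1$.}
\label{cluster}
\end{equation}

Represent a single wall of type $i$ at $x$ by the monomial $z^x$. Then
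\begin{equation}
Tz^x=e_i(z)z^x,\qquad e_i(z)=r_iz+l_i/z,\qquad Q'z^x=\omega^xf_i(z)z^x,
\end{equation}
where $f_i(z)=\sum_jf_{i,j}z^j$ is a Laurent polynomial. Since
$N=(-1)^iz\,d/dz$, the commutator is
$[H_0,Q]z^x=\omega^xC_i(z)z^x$ with
\begin{equation}
C_i(z)=(-1)^iz\frac{d}{dz}\big[\delta f_i(z)+\epsilon e_i(z)\big]
+f_i(z)\big[e_i(\omega z)-e_i(z)\big].
\label{C}
\end{equation}

We still have to check that $[H_0,Q]=0$ on the infinite chain. A configuration
with even $w$ can be placed on a long ring, so the commutator annihilates it.
For odd $w$ we first add one distant wall. The actions on the two groups must
then cancel, which is only possible if both groups are eigenvectors of the
commutator, with opposite eigenvalues. Moving the added wall shows that its
eigenvalue does not depend on its position. For $\omega\neq1$ the eigenvalue
must vanish because of the factor $\omega^x$. For $\omega=1$ it vanishes because
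(\ref{C}) has no constant term. Thus $[H_0,Q]=0$ for every $w$.

\head{b) One wall.}
Let the degree be zero. We solve $C_i(z)=0$. If $\omega\neq1$ and $z^j$ is the
lowest power in $f_i$, the term $l_i(\omega^{-1}-1)f_{i,j}z^{j-1}$ in (\ref{C})
cannot cancel. Hence $f_1=f_2=0$. If $\omega=1$ and $\delta\ne0$, we get
\begin{equation}
\epsilon=\kappa\delta,\qquad f_i(z)=-\kappa\,e_i(z)+\mbox{const}\quad(i=1,2)
\label{onewall}
\end{equation}
with a common number $\kappa$. If $\omega=1$ and $\delta=0$, we only get
$\epsilon=0$. The next step shows that (\ref{onewall}) holds in this case too.

\head{c) The scattering of two walls.}
Here $\omega=1$, $\delta=\epsilon=0$, and so $l_1r_1\ne l_2r_2$. We use the
principle, familiar from factorized scattering \cite{Do}, that a local charge
has the same value on the incoming and outgoing waves.

On the one-hole states $\ket{x,y}$ define the linear form
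$\psi_z\ket{x,y}=\zeta^xz^{y-x}$, with generic complex $\zeta$ and $z$. For
$y-x\ge2$ it satisfies $\psi_zT=E\psi_z$, where
\begin{equation}
E=e_1(\zeta/z)+e_2(z)=(r_2+l_1/\zeta)\,z+(l_2+r_1\zeta)/z .
\end{equation}
This value is unchanged under $z\to\theta/z$, with
\begin{equation}
\theta=\zeta\,\frac{l_2+r_1\zeta}{l_1+r_2\zeta}.
\end{equation}
The difference $\psi=\psi_z-\psi_{\theta/z}$ vanishes at $y=x$, so
$\psi T=E\psi$ holds for $y-x=1$ as well.

A solution of this equation of the form $\zeta^x\varphi(y-x)$ is determined
recursively by $\varphi(1)$. Since $\psi Q$ is such a solution, it is a multiple
of $\psi$. For large $y-x$ the cluster property gives
\[
\psi Q=F(z)\psi_z-F(\theta/z)\psi_{\theta/z},\qquad F(z)=f_1(\zeta/z)+f_2(z).
\]
It follows that $F(z)=F(\theta/z)$. Comparing the coefficients of $z^{-j}$ for
$j\ge1$, we find the polynomial identities
\begin{equation}
(f_{2,-j}+f_{1,j}\zeta^j)(l_1+r_2\zeta)^j
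=(f_{1,-j}+f_{2,j}\zeta^j)(l_2+r_1\zeta)^j .
\label{scatt}
\end{equation}

Because $l_1r_1\ne l_2r_2$, the polynomials $l_1+r_2\zeta$ and $l_2+r_1\zeta$
have no common zero, and at least one of them has a zero $\zeta_0$. Moreover
$\zeta_0\ne0$. One of the two binomials in (\ref{scatt}) must therefore vanish to
order $j$ at $\zeta_0$. A non-zero binomial has only simple zeroes away from the
origin, so for $j\ge2$ both binomials vanish identically. For $j=1$ they must be
the same constant multiple of $l_2+r_1\zeta$ and $l_1+r_2\zeta$, respectively.
This is (\ref{onewall}).

\head{d) Three or more walls.}
Let $\Phi$ be a linear map defined on the configurations with $w\ge3$ walls and
a given type of the first wall. We claim:
\begin{equation}
\parbox{0.82\textwidth}{If $\Phi$ vanishes for large diameters, and
$\Phi H_0=H_0\Phi$ on all configurations with $x_w-x_{w-1}\ge2$, then
$\Phi=0$.}
\label{lemma}
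\end{equation}
Suppose that $\Phi\neq0$. Among the configurations not annihilated by $\Phi$,
take those with the largest last distance $x_w-x_{w-1}$. Among these choose one,
$\ket n$, with the largest preceding distance $x_{w-1}-x_{w-2}$. Let $\ket{n'}$
arise from $\ket n$ by moving the last wall one step to the right. Then
$\Phi\ket{n'}=0$.

Only two terms of $H_0\ket{n'}$ have a smaller last distance than $\ket{n'}$.
In one of them the wall $w-1$ has moved to the right. It has the same last
distance as $\ket n$ and a larger preceding distance, so $\Phi$ annihilates it.
The other is $-l_i\ket n$, where $i$ is the type of the last wall. Hence
$0=H_0\Phi\ket{n'}=\Phi H_0\ket{n'}=-l_i\Phi\ket n$, a contradiction.

From (\ref{cluster}) and (\ref{lemma}) we see by induction that a $Q$ which
annihilates all configurations with at most two walls annihilates all
configurations.

Such a $Q$ is also zero on long rings. To see this, expand it in products of the
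one-site matrices $\ket1\langle0|$, $\ket0\langle1|$ and $\ket1\langle1|$. If
some coefficient is non-zero, choose such a product for which the set $I$ of
sites carrying the last two matrices is minimal. On the word with ones exactly
on $I$, only the products with this same set $I$ contribute. They give distinct
words, so $Q$ does not annihilate this word. All coefficients therefore vanish,
and they are the same on a long ring.

\head{e) Conservation laws of degree zero.}
For $\omega=1$ we subtract $\kappa H_0$ from $Q$. By (\ref{onewall}), a single
wall is then multiplied by a constant depending on its type. We remove these
constants by subtracting multiples of $W_1$ and $W_2$, both of which equal
$W/2$ on the ring. For $\omega\ne1$ nothing has to be subtracted. In both cases
the remaining $Q$ annihilates the configurations with $w\le1$.

Suppose that it does not annihilate all those with two walls. Let their types be
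$i$ and $i'$, in this order. By (\ref{cluster}) there is a largest $G$ with
$v=Q\ket{x,x+G}\neq0$. Applying $[H_0,Q]=0$ to $\ket{x,x+G+1}$ gives
\begin{equation}
l_{i'}\,v+\omega r_i\,\tau v=0,
\end{equation}
where $\tau$ is the shift by one site to the right. This is impossible, since a
leftmost configuration in the finite sum $v$ cannot cancel. By d), the remaining
$Q$ is zero.

\head{f) Conservation laws of negative degree.}
If the degree is below $-2$, then $Q$ annihilates all configurations with
$w\le2$ and is zero by d). For degree $-2$, a pair of walls of types $i,i'$ at
$x$ and $x+g$ is mapped to $\omega^x\phi_i(g)$ times a constant word. The
function $\phi_i$ vanishes for large $g$. With $\phi_i(0)=0$, the commutation
relation reads
\begin{equation}
(\gamma-\delta\pm\delta g)\,\phi_i(g)=(l_{i'}+\omega r_i)\,\phi_i(g-1)
+(r_{i'}+l_i/\omega)\,\phi_i(g+1),
\end{equation}
with the upper sign for $i=1$. If $G_i$ is the largest $g$ with
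$\phi_i(g)\neq0$, the equations for $g=G_i+1$ and $g=G_i$ give
\begin{equation}
l_{i'}+\omega r_i=0,\qquad\gamma-\delta\pm\delta G_i=0 .
\end{equation}
If these held for both $i=1$ and $i=2$, we would have $l_1r_1=l_2r_2$ and
$\delta(G_1+G_2)=0$, which is the excluded case (\ref{free}). So at most one of
the two functions is non-zero.

Suppose that $\phi_i\ne0$ and $\phi_{i'}=0$. On three walls of types $i,i',i$
define
\begin{equation}
\Phi_0\ket{x_1,x_2,x_3}=\omega^{x_1}\phi_i(x_2-x_1)\ket{x_3}.
\end{equation}
By the cluster property, $Q=\Phi_0$ if $x_3-x_2$ is large, and both vanish if
$x_2-x_1$ is large. For $x_3-x_2\ge2$ the operator $H_0$ acts separately on the
first two walls and on the third, so that $\Phi_0H_0=H_0\Phi_0$ there. Applying
(\ref{lemma}) to $Q-\Phi_0$, we get $Q=\Phi_0$ on all these configurations.

Now take $\ket n=\ket{x,\,x+G_i,\,x+G_i+1}$. The vector $H_0\Phi_0\ket n$
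contains $\ket{x+G_i}$ with the coefficient $-l_i\omega^x\phi_i(G_i)\neq0$. The
vector $\Phi_0H_0\ket n$ does not contain it, because the third wall of
$\ket n$ cannot hop to the left. This contradicts $[H_0,Q]=0$. Hence
$\phi_1=\phi_2=0$, and $Q=0$ by d). The statement about $H_0$ is proved.

\head{g) The full Hamiltonian.}
Let $Q\ne0$ be a local conservation law of $\tilde H=H_0-V$. Since $V$ has
degree $-2$, the part of $Q$ with the highest degree commutes with $H_0$. This
part is thus a combination of $1$, $H_0$ and $W$. In particular the highest
degree is zero and $\omega=1$.

After subtracting a combination of $1$ and $\tilde H$, the part of degree zero
is a multiple of $W$. If this multiple vanishes, so does the whole remainder,
since its highest degree cannot be negative. Otherwise we normalize it to
$W+Q^{(-2)}+\ldots$, and the terms of degree $-2$ in the commutator give
\begin{equation}
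[Q^{(-2)},H_0]+2V=0 .
\label{dress}
\end{equation}
The operator $Q^{(-2)}$ maps a single hole of length $g$ to
$\phi(g)\ket{0\ldots0}$, with $\phi(g)=0$ for large $g$. If we set
$\phi(0)=-2$, Eq.~(\ref{dress}) becomes
\begin{equation}
[\gamma+(g-1)\delta]\,\phi(g)=a\,\phi(g-1)+\alpha\,\phi(g+1),\qquad g\ge1 .
\end{equation}
Let $G\ge0$ be the largest argument with $\phi(G)\ne0$. The equation for
$g=G+1$ gives $a=0$. The same argument for a single run of zeroes among ones
gives $\alpha=0$. This completes the proof.

\head{h) Consequences.}
Suppose that $H$ were the logarithmic derivative of a transfer matrix built
from a regular solution of the Yang-Baxter equation, of difference form or not.
The next derivative would be a local conservation law equal to
$\pm\sum_k[H_k,H_{k+1}]$ plus two-site terms \cite{Lu}. By (\ref{rules}), the
operator $\sum_j[\tilde H_j,\tilde H_{j+1}]$ changes $11$ into $00$ on the sites
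$k,k+1$ with the amplitude
\begin{equation}
a_R^2(1-n_{k+2})-a_L^2(1-n_{k-1}).
\end{equation}
This depends on a third site, because $a_R$ and $a_L$ do not both vanish. No
combination of $1$, $\tilde H$ and $W$ has such a term. Outside (\ref{free})
and (\ref{blocked}) there is therefore no such solution of the Yang-Baxter
equation.

In particular, take $a_L=0$ and $a_R\alpha_R\delta\ne0$. The bulk Hamiltonian
then has no local conservation law besides itself, and yet all levels of the
open chain are given by (\ref{all}). The statement about $H_0$ also shows that
the chain of Ref.~\cite{IS}, with non-zero hopping and field, has no local
conservation laws other than its energy and its number of walls.

\section{The energy gap and the critical dynamics of the Ising model}

We stay on the ring and take non-negative rates with $\alpha_R,\alpha_L\ge0$ and
$a,\alpha>0$. The one-hole problem at zero momentum is
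\begin{equation}
[\gamma+(g-1)\delta]\,\psi(g)-a\,\psi(g-1)-\alpha\,\psi(g+1)=\Lambda\psi(g),
\qquad\psi(0)=\psi(L)=0 .
\label{one}
\end{equation}
Let $\Lambda$ be its lowest eigenvalue. By the Perron-Frobenius theorem we can
take $\psi(g)>0$ for $0<g<L$. Evaluating (\ref{one}) at the last point where
$\psi$ is maximal gives $\Lambda>\gamma-a-\alpha=b_R+b_L+2c\ge0$.

For a word with $2m\ge2$ walls and holes of lengths $g_1,\ldots,g_m$, put
$\Psi(n)=\prod_j\psi(g_j)$. The diagonal element of $H_0$ is
$D(n)=\sum_j[\gamma+(g_j-1)\delta]$. We add the equations (\ref{one}) for the
$m$ holes, each multiplied by the other factors of $\Psi$. The hops which would
join two holes have non-negative amplitudes and are absent from $T$. Hence
\begin{equation}
\sum_{n'}T(n\to n')\,\Psi(n')\ \le\ [D(n)-m\Lambda]\,\Psi(n).
\end{equation}
Let $F$ be a left eigenvector of this block with eigenvalue $\lambda$. At a word
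where $|F|/\Psi$ is maximal, the eigenvalue equation gives
$|D(n)-\lambda|\le D(n)-m\Lambda$. Therefore
\begin{equation}
{\rm Re}\,\lambda\ \ge\ m\Lambda\qquad\mbox{in the block with $2m$ walls.}
\end{equation}
The block without walls has the levels $0$ and $L\delta$. The gap $E_G$ of the
full Hamiltonian, defined as the smallest real part of a non-zero level, is thus
$\Lambda$ for $\delta=0$ and $\min(\Lambda,L\delta)$ for $\delta>0$.

The asymmetric kinetic Ising model of Ref.~\cite{PRS} has $b_R=b_L=c=0$ and
$d_R+d_L=\mu a$. Here $\mu$ is the Boltzmann weight of a broken bond, which at
low temperature is proportional to the inverse correlation length. For these
rates $\delta=0$, $\alpha=(1+\mu)a$ and $\gamma=(2+\mu)a$, so that
\begin{equation}
E_G=a\Big(2+\mu-2\sqrt{1+\mu}\,\cos\frac\pi L\Big)
\ \xrightarrow{\;L\to\infty\;}\ a\big(\sqrt{1+\mu}-1\big)^2 .
\end{equation}
For small $\mu$ this is $a\mu^2/4$, and the dynamical exponent is $2$. This
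value was obtained in Ref.~\cite{PRS} from the one-hole sector, with the
reservation that another sector might contain a lower level. The bound above
excludes that possibility.

\section{Conclusions}

The seven-parameter chain is partially solvable in a precise sense. On the ring
it consists of free fermions in the case (\ref{free}), and its spectrum is given
by zeroes of Lommel polynomials in the case (\ref{blocked}). For all other values
of the parameters, neither the Hamiltonian nor its block-diagonal part has a
higher local conservation law. Nevertheless the open chain of even length always
has $2^{L/2}$ levels in closed form, and its whole spectrum is known when one
hopping amplitude vanishes.

Several things remain open. The levels (\ref{central}) take at most $L$ distinct
values, and we have not constructed their wave functions. We have no
exponentially large set of levels for generic rates if $L$ is odd or if the chain
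is closed. Finally, Sec.~6 concerns densities of finite range and does not
exclude conservation laws with exponential tails.

The induction of Sec.~6 needs a particle number which cannot increase and a
direction in which all particles can hop. It may therefore be useful for other
reaction-diffusion chains and for kinetically constrained models.

\begin{thebibliography}{99}
\bibitem{ADHR} F.~C. Alcaraz, M. Droz, M. Henkel and V. Rittenberg,
Ann. Phys. {\bf 230} (1994) 250.
\bibitem{BBD} D. ben-Avraham, M.~A. Burschka and C.~R. Doering,
J. Stat. Phys. {\bf 60} (1990) 695.
\bibitem{PRS} I. Peschel, V. Rittenberg and U. Schultze,
Nucl. Phys. B {\bf 430} (1994) 633, cond-mat/9406047.
\bibitem{HKP} H. Hinrichsen, K. Krebs and I. Peschel,
Z. Phys. B {\bf 100} (1996) 105, cond-mat/9507141.
\bibitem{HRS} H. Hinrichsen, V. Rittenberg and H. Simon,
J. Stat. Phys. {\bf 86} (1997) 1203, cond-mat/9606088.
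\bibitem{MB} M. Mobilia and P.-A. Bares, cond-mat/0107286.
\bibitem{AK} A. Aghamohammadi and M. Khorrami, cond-mat/0511649.
\bibitem{DFD} X. Durang, J.-Y. Fortin, D. Del Biondo, M. Henkel and J. Richert,
arXiv:1001.3526.
\bibitem{GTZ} B. Garrod, R. Tribe and O. Zaboronski,
Ann. Henri Poincar\'e {\bf 21} (2020) 885.
\bibitem{TMASP} C.~J. Turner, A.~A. Michailidis, D.~A. Abanin, M. Serbyn and
Z. Papi\'c, Nature Phys. {\bf 14} (2018) 745.
\bibitem{SI} M. Schecter and T. Iadecola,
Phys. Rev. B {\bf 98} (2018) 035139, arXiv:1801.03101.
\bibitem{IS} T. Iadecola and M. Schecter,
Phys. Rev. B {\bf 101} (2020) 024306, arXiv:1910.11350.
\bibitem{BVGM} U. Borla, R. Verresen, F. Grusdt and S. Moroz,
Phys. Rev. Lett. {\bf 124} (2020) 120503.
\bibitem{Sh} N. Shiraishi, Europhys. Lett. {\bf 128} (2019) 17002.
\bibitem{SCS} M. Sanatani, Y. Chiba and N. Shiraishi,
arXiv:2411.02162 and arXiv:2411.02163.
\bibitem{DHM} W. De Roeck, A. Hannani and R. Mehta, arXiv:2612.44921.
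\bibitem{Ho} A. Hokkyo, arXiv:2501.18400.
\bibitem{SL} A. Sudbury and P. Lloyd, Ann. Probab. {\bf 23} (1995) 1816.
\bibitem{Wa} G.~N. Watson, {\it A Treatise on the Theory of Bessel Functions},
2nd ed. (Cambridge University Press, 1944), Ch.~9.
\bibitem{Do} P. Dorey, {\it Exact S-matrices}, hep-th/9810026.
\bibitem{Lu} M. L\"uscher, Nucl. Phys. B {\bf 117} (1976) 475;
M.~P. Grabowski and P. Mathieu, Ann. Phys. {\bf 243} (1995) 299.
\end{thebibliography}

\end{document}
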